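# Long-range correlations in the wave functions of a disordered wire in an arbitrary magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the joint distribution of the amplitudes of a wave function at any number of distant points of a thick disordered wire, for arbitrary length and magnetic field. Within the supersymmetric σ-model, the wave function is a Gaussian random wave with a 2×2 matrix envelope whose statistics is generated by an explicit 4×4 operator. For a long wire, the distribution of the local phase rigidity is an elementary function at every field. The long-range correlations known for quantum dots survive localization and are positive at all distances. They decay over the localization length in weak fields and over the magnetic length in strong ones.

---

The statistics of individual wave functions governs the heights of Coulomb blockade peaks in quantum dots and can be observed directly in microwave cavities. It is described by the joint distributions of local intensities,

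$$
f_N=\Big\langle\prod_{n=1}^N\delta\big(p_n-V|\varphi(\mathbf r_n)|^2\big)\Big\rangle,\qquad 
\langle\mathcal O\rangle\equiv\Delta\,\overline{\sum_\alpha\delta(\epsilon-\epsilon_\alpha)\,\mathcal O(\varphi_\alpha)} .\tag{1}
$$

Here $V$ is the volume, $\Delta$ is the mean level spacing, the bar denotes the disorder average, and the points $\mathbf r_n$ are many wavelengths apart. For an ergodic system of orthogonal or unitary symmetry, $f_N$ factorizes. Fal'ko and Efetov [1] discovered that it does not in the crossover between the two. For $N=1,2$ and dimensionless flux $X$ they found

$$
f_N=\int_1^\infty 2a\,da\,B\prod_n M(p_n,a),\qquad M(p,a)=a\,e^{-pa^2}\,\mathrm I_0\big(pa\sqrt{a^2-1}\big),\tag{2}
$$

where $B=X^2[(a^2X^2-1)\Phi_2+\Phi_1]e^{-X^2(a^2-1)}$, $\Phi_1=\int_0^1e^{-X^2(1-c^2)}dc$ and $\Phi_2=(1-\Phi_1)/X^2$. Van Langen, Brouwer and Beenakker [2] extended Eq. (2) to all $N$ and identified $\rho=1-a^{-2}$ with the fluctuating phase rigidity $|\int\varphi^2|^2$. Correlations between different states were studied in Ref. [3].

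All these results are zero-dimensional (0D). It was anticipated in Ref. [1] that localization would limit the correlations, but this was not calculated. For wires of arbitrary length, Fyodorov and Mirlin obtained the wave function statistics in the pure ensembles [4]. Kolesnikov and Efetov [5] wrote transfer equations for the crossover in four commuting variables, found them intractable at a general field, and studied the far tails of the states in weak fields (see also the numerical tests [6]). The compact sector alone, which describes spectral determinants, was analyzed in Ref. [7]. To our knowledge, no distribution of amplitudes has been obtained in which both localization and time-reversal symmetry breaking have arbitrary strength.

In this Letter we obtain such distributions. Equation (16) gives $f_N$ for any $N$, length and field. The phase rigidity becomes a random function of position. Its intensity-weighted distribution is given for any length by Eqs. (22) and (23). For a long wire we find all its joint distributions, Eq. (28), an elementary one-point law, Eq. (29), and the decay of the correlations, Eqs. (30)–(32). The only approximation is the standard reduction of a many-channel wire to the one-dimensional σ-model [8].

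Consider spinless electrons in a closed wire $0<x<L$ with cross section $S_\perp$, density of states $\nu$ and diffusion coefficient $D$. Lengths are measured in units of the unitary localization length $\xi=2\pi\nu DS_\perp$ ($\hbar=1$). The vector potential $A$ points along the wire and has zero mean over the cross section. The free energy of the supermatrix field is then [5,8]

$$
F=\frac1{16}\int_0^L dx\,\mathrm{Str}\big\{(\partial_xQ)^2+h^2[\tau,Q]^2\big\},\qquad 
h^2=\frac{\xi^2}{S_\perp}\int d^2r_\perp\Big(\frac{2\pi A}{\phi_0}\Big)^2 .\tag{3}
$$

Here $\tau=i\tau_3$ generates phase rotations of the fields, $\phi_0$ is the flux quantum, and Str is the fermionic trace minus the bosonic one. The cooperon decays over the magnetic length $L_B=\xi/2h$, and the parameter of Eq. (2) is $X^2=h^2L$. We take $h>0$.

To express Eq. (1) through $Q$, we use a Kac–Rice representation [9]. Let $u,v$ be complex commuting fields, $\chi_{1,2}$ anticommuting ones, and $K=\epsilon-H$. For any $\mathcal O$ independent of the overall phase,

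$$
\sum_\alpha\delta(\epsilon-\epsilon_\alpha)\mathcal O(\varphi_\alpha)\propto\int du\,dv\,d\chi\;\mathcal O(u)\,\delta(u^\dagger u-1)\,\mathcal G\;
e^{\,i(v^\dagger Ku+u^\dagger Kv+\sum_k\chi_k^\dagger K\chi_k)},\tag{4}
$$

where $\mathcal G=\delta(\mathrm{Im}\,u^\dagger v)\prod_k(u^\dagger\chi_k)(\chi_k^\dagger u)$. To see this, let $\Pi=1-uu^\dagger$. The integral over $v$ gives $\delta(u^\dagger Ku)\,\delta(\Pi Ku)$. The integral over $\chi$ gives the squared determinant of $\Pi K\Pi$ on the complement of $u$. This cancels the Jacobian of $\delta(\Pi Ku)$ at each eigenvector, and the remaining δ-function is $\delta(\epsilon-\epsilon_\alpha)$.

The exponent in Eq. (4) is the usual supersymmetric Lagrangian, with retarded and advanced bosons $(u\pm v)/\sqrt2$. Disorder averaging therefore leads to Eq. (3). At fixed $Q$ the fields are Gaussian, with a local covariance proportional to $Q$ plus a multiple of the unit supermatrix [4,8].

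We parametrize $Q$ by horospherical coordinates, following their use in Refs. [10,11]. Regard $u$ and $v$ as real two-vectors, and collect $\chi_k,\chi_k^*$ into a four-spinor $\chi$. The Lagrangian is built on the form $2u\cdot v+\chi^T\omega\chi$, with $\omega$ antisymmetric. Choose five Dirac matrices $\gamma_i$ such that all $\omega\gamma_i$ are antisymmetric. The generator $\tau$ acts on $u$ and $v$ as $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and on $\chi$ as $\gamma_{45}=\gamma_4\gamma_5$. Then $Q=\mathcal N^{-1}Q_0\mathcal N$, where

$$
\begin{aligned}
Q_0&:(u,\chi,v)\mapsto(Tv,\;q\chi,\;T^{-1}u),\\
\mathcal N&:(u,\chi,v)\mapsto\big(u,\;\chi+\Xi u,\;v+bJu-\Xi^T\omega\chi-\tfrac12\Xi^T\omega\Xi u\big).
\end{aligned}\tag{5}
$$

Here $b$ is real, $\Xi=(\Xi_1,\Xi_2)$ is a pair of Grassmann spinors, and

$$
T=z\begin{pmatrix}a+w\cos\vartheta&w\sin\vartheta\\ w\sin\vartheta&a-w\cos\vartheta\end{pmatrix},\quad w=\sqrt{a^2-1},\qquad q=\mathbf n\cdot\boldsymbol\gamma,\quad \mathbf n\in S^4,\tag{6}
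$$

with $z>0$ and $a\ge1$. We write $q=q_\parallel+q_\perp$ for the parts with indices $1,2,3$ and $4,5$, and set $c^2=n_1^2+n_2^2+n_3^2$. As in Ref. [12], we separate diffuson and cooperon Grassmann variables:

$$
\Xi_1=\eta+\zeta,\qquad \Xi_2=\gamma_{45}(\eta-\zeta).\tag{7}
$$

The transformations $\mathcal N$ with $\eta=0$ commute with $\tau$. They are symmetries at any field and leave every factor in Eq. (4) invariant except $\mathcal G$. The integral of $\mathcal G$ over this group is a constant, so $\mathcal G$ only fixes a gauge. The group acts on $b(x)$ and $\zeta(x)$ by shifts of unit Jacobian. We may therefore drop $\mathcal G$ and instead omit the integration over $b$ and $\zeta$ at one point of the wire.

What remains of the observable depends on $u$ only. Since $\mathcal N$ does not change $u$, and the invariant form has no $u$–$u$ term, the covariance of $u(\mathbf r)$ is proportional to $T(x)$, with no Grassmann corrections. The norm of $u$ self-averages for many channels, and values of $u$ at distant points are independent at fixed $T$. Absorbing a constant into $z$, we obtain

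$$
p_n=I(x_n)\,\tilde p_n,\qquad I=za,\qquad \frac1L\int_0^L I\,dx=1,\tag{8}
$$

where, at fixed $T$, the $\tilde p_n$ are independent with densities $M(\tilde p_n,a(x_n))$. Thus $I(x)$ is the envelope of the intensity. The phase rigidity $|\int\varphi^2|^2/(\int|\varphi|^2)^2$ of a thin slab at $x$ equals $\rho(x)=1-a(x)^{-2}$.

It remains to find the statistics of $T(x)$. The form $d\mathcal N\mathcal N^{-1}$ maps $(u,\chi,v)$ to $(0,\,d\Xi\,u,\,\varpi Ju-d\Xi^T\omega\chi)$, where $\varpi=db+\frac12(d\Xi_1^T\omega\Xi_2-d\Xi_2^T\omega\Xi_1)$. It is strictly triangular, so $\mathrm{Str}\,dQ^2=\mathrm{Str}\,dQ_0^2+2\,\mathrm{Str}(Q_0\,d\mathcal N\mathcal N^{-1})^2$. This gives the metric

$$
\tfrac14\mathrm{Str}\,dQ^2=\frac{dz^2}{z^2}+\Big(\frac{da^2}{w^2}+w^2d\vartheta^2\Big)+d\mathbf n^2+z^2\varpi^2+T_{kl}\,d\Xi_k^T\omega q\,d\Xi_l .\tag{9}
$$

The bracket is the metric of the hyperbolic plane $H^2$, and the invariant measure is $z^{-4}dz\,da\,d\vartheta\,d\mathbf n\,db\,d\Xi$. Define five-vectors $\mathbf e,\mathbf m$ and a scalar $W$ by

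$$
e_i=z\,\eta^T\omega\gamma_i\eta,\qquad W=-z^2(\eta^T\omega\eta)^2,\qquad \mathbf m\cdot\boldsymbol\gamma=a\,q_\parallel-w\,q_\perp e^{\vartheta\gamma_{45}} .\tag{10}
$$

Since $\mathrm{Pf}[\omega(y_0+\mathbf y\cdot\boldsymbol\gamma)]\propto y_0^2-\mathbf y^2$, we have $e_ie_j=\delta_{ij}W$. The two parts of $\mathbf m$ have lengths $m_1=ac$ and $m_2=w\sqrt{1-c^2}$, so that $\mathbf m^2=a^2+c^2-1$.

The magnetic potential $U=\frac1{16}\mathrm{Str}[\tau,Q]^2$ is one quarter of the metric (9) evaluated on the displacement generated by $\tau$. This displacement rotates $\vartheta$ and $(n_4,n_5)$ at rate 2, and has $d\Xi=(2\gamma_{45}\eta,-2\eta)$ and $\varpi=2\eta^T\omega\eta$. Hence

$$
U=U_0+2\,\mathbf m\cdot\mathbf e-W,\qquad U_0=a^2-c^2 .\tag{11}
$$

The transfer operator of Eq. (3) is $\mathcal L=\nabla^2-h^2U$, where $\nabla^2$ is the Laplacian of the metric (9). It is needed only on functions independent of $b$ and $\zeta$. For $\eta=\frac12(\Xi_1-\gamma_{45}\Xi_2)$, the $\eta\eta$ block of the inverse metric $T^{-1}\otimes q\omega^{-1}$ is $(\mathbf m\cdot\boldsymbol\gamma)\,\omega^{-1}/2z$. An odd metric $G$ gives $\nabla^2(\Xi^TG'\Xi)=-2\,\mathrm{tr}\,G^{-1}G'$, and so

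$$
\nabla^2=(z\partial_z)^2-3z\partial_z+\nabla_0^2+\nabla_\eta^2,\qquad \nabla_\eta^2\mathbf e=-4\mathbf m,\qquad\nabla_\eta^2W=-4\,\mathbf m\cdot\mathbf e .\tag{12}
$$

Here $\nabla_0^2=\nabla_H^2+\nabla_S^2$ is the Laplacian of $H^2\times S^4$.

Let $e_\parallel$ and $e_\perp$ be the components of $\mathbf e$ along the two parts of $\mathbf m$. Equations (11) and (12) show that $\mathcal L$ preserves the functions

$$
\Psi=\Psi_0-\Psi_1e_\parallel-\Psi_2e_\perp+\Psi_3W\tag{13}
$$

whose coefficients depend on $z,a,c$ only. With $s=z\partial_z$ acting on the coefficients, and $j=1,2$,

$$
\begin{aligned}
(\mathcal L\Psi)_0&=[\mathcal K_0+s(s-3)]\Psi_0+4(m_1\Psi_1+m_2\Psi_2),\\
(\mathcal L\Psi)_j&=[\mathcal K_j+(s+1)(s-2)]\Psi_j+m_j(2h^2\Psi_0+4\Psi_3),\\
(\mathcal L\Psi)_3&=[\mathcal K_0+(s+2)(s-1)]\Psi_3+2h^2(m_1\Psi_1+m_2\Psi_2)+h^2\Psi_0,
\end{aligned}\tag{14}
$$

where

$$
\begin{gathered}
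\mathcal K_0=\partial_a(a^2-1)\partial_a+c^{-2}\partial_c\,c^2(1-c^2)\partial_c-h^2U_0,\\
\mathcal K_1=\mathcal K_0-\frac2{c^2},\qquad \mathcal K_2=\mathcal K_0-\frac1{a^2-1}-\frac1{1-c^2}.
\end{gathered}\tag{15}
$$

Smoothness on $H^2\times S^4$ requires $\Psi_0$, $\Psi_3$ and $\Psi_j/m_j$ to be regular in $a$ and $c^2$. The integral over $\eta$ picks out $z^2\Psi_3$. Imposing the normalization (8) by a Laplace transform, we arrive at the general result. For $x_1\le\dots\le x_N$,

$$
\boxed{\;f_N=2\int_{1-i\infty}^{1+i\infty}\frac{d\kappa}{2\pi i}\,e^{\kappa}\int_0^\infty\frac{dz}{z^2}\int d\mu\,
\Big[e^{x_1\mathcal L_\kappa}M_1\,e^{(x_2-x_1)\mathcal L_\kappa}M_2\cdots M_N\,e^{(L-x_N)\mathcal L_\kappa}\,1\Big]_3\;}\tag{16}
$$

Here $\mathcal L_\kappa=\mathcal L-\kappa za/L$ and $M_n=M(p_n/za,a)/za$. The measure is $d\mu=da\,c^2dc$ on $a\ge1$, $0\le c\le1$.

The rescaling of $z$ made in Eq. (8) produces a factor proportional to $\nu V$, which cancels $\Delta$ in Eq. (1). The prefactor in Eq. (16) is therefore a pure number, and its value 2 follows from the 0D limit below. All off-diagonal elements in Eq. (14) are non-negative. By the Feynman–Kac formula, Eq. (16) is thus an average over ordinary random paths, on which $(z,a,c)$ diffuse while the component index jumps.

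For $L\to0$ at fixed $X^2=h^2L$, only the factor $e^{-X^2U}$ survives. The integral over $z$ gives $\int dz\,z^{-2}\delta(za-1)=a$, and Eq. (16) takes the form (2) with

$$
B=\int_0^1c^2dc\,\big[X^2+2X^4(a^2+c^2-1)\big]e^{-X^2(a^2-c^2)} .\tag{17}
$$

The moments $\mu_k=\int_0^1c^ke^{-X^2(1-c^2)}dc$ obey $(k+1)\mu_k+2X^2\mu_{k+2}=1$, with $\Phi_1=\mu_0$ and $\Phi_2=2\mu_2$. Using these relations, Eq. (17) coincides with the function found in Ref. [1].

In terms of $\Psi_\pm=2\Psi_3\pm h^2\Psi_0$, Eq. (14) reads

$$
\begin{aligned}
(\mathcal L\Psi)_+&=[\mathcal K_0+s(s-1)]\Psi_++8h^2(m_1\Psi_1+m_2\Psi_2)+2(s-1)\Psi_-,\\
(\mathcal L\Psi)_j&=[\mathcal K_j-2+s(s-1)]\Psi_j+2m_j\Psi_+,\\
(\mathcal L\Psi)_-&=[\mathcal K_0-2+s(s-1)]\Psi_-+2s\Psi_+ .
\end{aligned}\tag{18}
$$

For $h\to\infty$, the motion in $a$ and $c$ freezes in the zero mode found below, and $\Psi_-/\Psi_+=O(1/h)$. Then $\mathcal L\to s(s-1)=z^2\partial_z^2$, which is the operator of the unitary theory [4].

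We now turn to the normalized intensities $\tilde p_n$. They coincide with $p_n$ in a dot. In a wire they are free of the envelope correlations that are present in the pure ensembles too, and their distributions follow from averages of products $G=\prod_ng_n(a(x_n))$.

First weight each state by its intensity $I(x_0)$. The weight of a path in Eq. (16) has degree $-1$ under $z\to\lambda z$, while $I$ has degree 1. The normalization (8) then only fixes this scale and can be replaced by $z(x_0)=1$. For $x_0\le x_1$ this gives

$$
\langle I(x_0)G\rangle=2\int d\mu\;a\,\Big[\Psi^{(x_0)}\;e^{(x_1-x_0)\mathcal L}g_1\,e^{(x_2-x_1)\mathcal L}\cdots g_N\Psi^{(L-x_N)}\Big]_3 ,\tag{19}
$$

where $\Psi^{(x)}=e^{x\mathcal L}1$ and $[\Psi\Psi']_3=\Psi_0\Psi'_3+\Psi_3\Psi'_0+\Psi_1\Psi_1'+\Psi_2\Psi_2'$. For other positions of $x_0$, the factors $g_n$ are shared between the left and right functions. All coefficients are now independent of $z$, so from here on $s=0$. The unweighted average is $\langle G\rangle=L^{-1}\int_0^L dx_0\,\langle I(x_0)G\rangle$.

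The function $\Psi^{(x)}$ can be found by separation of variables, extending a device known for the unitary class [13,14]. For a function $Y(a,c)$ put

$$
\mathcal JY=U_0Y+(\mathbf dY)\cdot\mathbf e+\tfrac12W(\nabla_0^2-2)Y,\qquad \mathbf d=2\mathbf m+\mathbf g_H-\mathbf g_S,\tag{20}
$$

where $\mathbf g_H=\nabla_H\mathbf m\cdot\nabla_H$ and $\mathbf g_S=\nabla_S\mathbf m\cdot\nabla_S$. On such functions, $\mathbf g_H=(a^2-1)(\partial_a\mathbf m)\partial_a$ and $\mathbf g_S=(1-c^2)(\partial_c\mathbf m)\partial_c$. Three identities hold:

$$
\begin{gathered}
\nabla_0^2(U_0Y)=U_0(\nabla_0^2-2)Y+4\,\mathbf m\cdot\mathbf dY,\\
\mathbf d(U_0Y)=U_0(\mathbf d+2\mathbf m)Y,\qquad [\nabla_0^2,\mathbf d]=2\mathbf m(\nabla_0^2-2).
\end{gathered}\tag{21}
$$

The first two follow by differentiating $U_0$. For the third, note that $\mathbf m$ is bilinear in the embedding coordinates of $H^2$ and $S^4$. Its Hessians on these spaces are $+\mathbf m$ and $-\mathbf m$ times the metric, and their Ricci curvatures are $-1$ and $3$. Bochner's formula and the Leibniz rule then give

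$$
\begin{gathered}
[\nabla_H^2,\mathbf g_H]=2\mathbf m\nabla_H^2,\qquad [\nabla_S^2,\mathbf g_S]=2\mathbf g_S-2\mathbf m\nabla_S^2,\\
[\nabla_S^2,\mathbf g_H]-[\nabla_H^2,\mathbf g_S]=-4\mathbf g_H-2\mathbf g_S,\qquad[\nabla_0^2,\mathbf m]=2(\mathbf g_H+\mathbf g_S-\mathbf m),
\end{gathered}
$$

which combine into the third identity.

Comparing the coefficients of $1$, $\mathbf e$ and $W$ with the help of Eq. (21), we find $\nabla^2\mathcal J=\mathcal J(\nabla_0^2-2)$ and $U\mathcal J=\mathcal JU_0$. Hence $\mathcal L\mathcal J=\mathcal J(\mathcal K_0-2)$. Since $\mathcal L1=-h^2\mathcal J1$ and $\mathcal K_0$ is separable,

$$
\Psi^{(x)}=1-h^2\mathcal J\int_0^x\alpha_t(a)\beta_t(c)\,dt .\tag{22}
$$

The functions $\alpha_t$ and $\beta_t$ equal 1 at $t=0$ and obey the spheroidal heat equations

$$
\partial_t\alpha=[\partial_a(a^2-1)\partial_a-h^2(a^2-1)]\alpha,\qquad
\partial_t(c\beta)=[\partial_c(1-c^2)\partial_c-h^2(1-c^2)](c\beta),
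$$

with $\beta$ even in $c$. At any point of a wire of any length, the intensity-weighted distribution of $a$ is therefore

$$
\big\langle I(x)\,\delta(a-a(x))\big\rangle=2a\int_0^1c^2dc\,\big[\Psi^{(x)}\Psi^{(L-x)}\big]_3 .\tag{23}
$$

For a long wire the result becomes elementary. At $s=0$ the component $\Psi_-$ in Eq. (18) evolves on its own. For $\Psi^{(x)}$ it equals $-h^2\alpha_x\beta_x$, and it decays at least as $e^{-2x}$. On the invariant subspace $\Psi_-=0$ we set $\psi=(h\Psi_0,\Psi_1,\Psi_2)$. Then $[\Psi\Psi']_3=\psi\cdot\psi'$, and $\mathcal L=-\mathcal H$ with

$$
\mathcal H=-\begin{pmatrix}\mathcal K_0&4hm_1&4hm_2\\4hm_1&\mathcal K_1-2&0\\4hm_2&0&\mathcal K_2-2\end{pmatrix}.\tag{24}
$$

This operator is self-adjoint for the scalar product $(\psi,\psi')=\int d\mu\,\psi\cdot\psi'$. Its spectrum is discrete, because its potential is bounded below by $h^2(a^2-1)-4ha$, which diverges as $a\to\infty$. It has the zero mode

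$$
\Omega=e^{-ha}\big(h\cosh hc+haS,\;\;S'+hacS,\;\;hm_2S\big),\qquad S=\frac{\sinh hc}{c}.\tag{25}
$$

This form was suggested by reading $a$ and $c$ as prolate spheroidal coordinates, as Skvortsov and Ostrovsky did for the unitary wire at finite frequency [14].

To verify Eq. (25), split $\mathcal K_j=\mathcal A_j+\mathcal C_j$ into parts acting on $a$ and on $c$, writing $U_0=(a^2-1)+(1-c^2)$. With $S''+2S'/c=h^2S$, $h\cosh hc=S+cS'$ and $\bar c=\sqrt{1-c^2}$, one has

$$
\begin{gathered}
\mathcal A_{0,1}e^{-ha}=-2ha\,e^{-ha},\qquad \mathcal A_{0,1}\,ae^{-ha}=(2h+2a-4ha^2)e^{-ha},\\
\mathcal A_2\,we^{-ha}=(2-4ha)\,we^{-ha},\qquad (\mathcal C_2-2)\,\bar cS=-\bar c\,(6S+4cS'),\\
\mathcal C_0S=-2cS',\qquad \mathcal C_0\cosh hc=2h(1-2c^2)S,\\
(\mathcal C_1-2)S'=-2h^2cS,\qquad(\mathcal C_1-2)\,cS=(2-4c^2)S'-6cS .
\end{gathered}
$$

On substitution, each power of $a$ in $\mathcal H\Omega$ cancels.

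All components of $\Omega$ are positive inside the domain. Writing $\psi_j=\Omega_jy_j$ and integrating by parts gives

$$
(\psi,\mathcal H\psi)=\int d\mu\Big\{\sum_{j=0}^2\Omega_j^2\big[w^2(\partial_ay_j)^2+\bar c^{\,2}(\partial_cy_j)^2\big]+4h\sum_{j=1}^2m_j\Omega_0\Omega_j(y_j-y_0)^2\Big\}.\tag{26}
$$

Thus $\Omega$ is the unique ground state, and the other eigenvalues satisfy $0<\lambda_1\le\lambda_2\le\dots$. It follows that $\Psi^{(x)}$ converges to a multiple of $\Omega$ as $x\to\infty$. The multiple is 1, because $\Psi_0=1$ at $a=c=1$ in both Eq. (22) and Eq. (25).

Elementary integration gives $\int_0^1c^2|\Omega|^2dc=R(a)e^{-2ha}$, where

$$
R(a)=\Big(\frac{\sinh2h}{4h}-\frac12\Big)\big[2(ha-1)^2+2h^2-1\big]+2(ha-1)\sinh^2h+2h^2 .\tag{27}
$$

One more integration yields

$$
2(\Omega,a\Omega)=1,\qquad 2(\Omega,\Omega)=\Theta\equiv1-\frac{1-e^{-2h}}{2h}.
$$

The first equality is the sum rule $\langle I\rangle=1$. It holds identically in $h$ with the prefactor fixed in the 0D limit, which is an independent check of Eqs. (14) and (16).

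Now let $L\to\infty$, with the points $x_n$ far from the ends. In the average of Eq. (19) over $x_0$, all but a vanishing fraction of the positions are far from the ends and from the $x_n$. The propagator between $x_0$ and the nearest $x_n$ then projects onto $\Omega$. With $\hat\Omega=\Omega\sqrt{2/\Theta}$, we obtain

$$
\boxed{\;\langle G\rangle=\big(\hat\Omega,\;g_1\,e^{-(x_2-x_1)\mathcal H}g_2\cdots e^{-(x_N-x_{N-1})\mathcal H}g_N\,\hat\Omega\big).\;}\tag{28}
$$

By Eq. (26), $a(x)$ is one coordinate of a stationary reversible Markov process. Its one-point density is

$$
\boxed{\;P(a)=\frac{2}{\Theta}\,R(a)\,e^{-2ha}.\;}\tag{29}
$$

The choice $g_n=M(\tilde p_n,a)$ gives the joint distribution of the $\tilde p_n$. For points in a common cross section it is $\int da\,P(a)\prod_nM(\tilde p_n,a)$, which replaces Eq. (2) in the localized regime.

For $x_0$ far from the ends, Eq. (19) also gives $\langle I(x_0)G\rangle=\Theta\langle a(x_0)G\rangle$. The states that carry the intensity at a given point thus have the distribution $\Theta aP(a)$ there. They are more nearly real than the tails of states localized elsewhere.

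The limits of Eq. (29) differ from those of a dot. For $h\ll1$, the variable $y=2ha$ has the density $\frac13(1+y+y^2/2)e^{-y}$. Consequently $1-\langle\rho\rangle\simeq2h/3$ is *linear* in the magnitude of the field. For $h\gg1$, $\rho$ is exponentially distributed with mean $1/h$, whereas in a dot the mean falls as the inverse square of the field.

To measure the long-range correlations we use the correlator of Ref. [1], $K_{2,2}(x)=\langle\tilde p_1^2\tilde p_2^2\rangle-\langle\tilde p^2\rangle^2$, with $x=x_2-x_1$. At fixed $a$ the second moment of $\tilde p$ is $2+\rho$, so $K_{2,2}$ is the covariance of $\rho(0)$ and $\rho(x)$. In terms of the normalized eigenvectors $\psi^{(k)}$ of $\mathcal H$, Eq. (28) gives

$$
K_{2,2}(x)=\sum_{k\ge1}\big(\psi^{(k)},a^{-2}\hat\Omega\big)^2e^{-\lambda_k|x|},\qquad 
e^{-\bar\lambda|x|}\le\frac{K_{2,2}(x)}{K_{2,2}(0)}\le e^{-\lambda_1|x|}.\tag{30}
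$$

The lower bound is Jensen's inequality. By Eq. (26), its rate is $\bar\lambda=4\langle(a^2-1)a^{-6}\rangle/\mathrm{var}\,\rho$, an explicit ratio of integrals of $P(a)$. *At every finite nonzero field the correlations are therefore strictly positive at all distances, and they decay monotonically and exponentially.*

The full dependence on $x$ can be found in both limits. Let $h\to0$ at fixed $x$. By dominated convergence, $h^{-1/2}a^{-2}\hat\Omega$ tends in norm to $(\sqrt2\,a^{-2},0,0)$, and the disconnected part $\langle a^{-2}\rangle^2$ is $O(h^2)$. The non-negative operators $\mathcal H$ converge on smooth functions of compact support, so their semigroups converge strongly. On the limiting vector, the limiting operator acts as $-\partial_a(a^2-1)\partial_a$. The Mehler–Fock transform, with $\int_1^\infty a^{-2}P_{-1/2+ik}(a)\,da=|\Gamma(\frac34+\frac{ik}2)|^2/\sqrt\pi$, then gives

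$$
K_{2,2}(x)\simeq\frac{2h}{3\pi}\int_0^\infty dk\,k\tanh(\pi k)\,\Big|\Gamma\Big(\frac34+\frac{ik}2\Big)\Big|^4e^{-(k^2+1/4)|x|},\qquad h\to0 .\tag{31}
$$

This expression equals $2h/9$ at $x=0$ and falls off as $|x|^{-3/2}e^{-|x|/4}$.

For $h\to\infty$, put $a=1+t_1/h$ and $c=1-t_2/h$. The component $\psi_2$ decouples. On $(\psi_0,\psi_1)$, the operator $\mathcal H/h$ tends to $\sum_{k=1,2}(2t_k-2\partial_{t_k}t_k\partial_{t_k})-4\sigma_x$, where $\sigma_x$ is the Pauli matrix. Its normalized ground state is proportional to $e^{-t_1-t_2}(1,1)$. The vector $h(\rho-\langle\rho\rangle)\hat\Omega$ tends to this state multiplied by $2t_1-1$, which is a unit eigenvector with eigenvalue 4. Hence, at fixed $hx$,

$$
K_{2,2}(x)\simeq h^{-2}e^{-4h|x|},\qquad h\to\infty .\tag{32}
$$

In physical units, Eqs. (31) and (32) correspond to decay lengths $4\xi$ and $L_B/2$. The first confirms the expectation of Ref. [1] that localization cuts off the correlations, and gives the law of the cutoff. In a weak field a state is almost real over most of the wire, with $a\sim1/h$. On rare segments, which occupy a fraction of order $h$ and have length of order $\xi$, its real and imaginary parts become comparable. These segments produce the correlations. Once $L_B<\xi$, the correlations are instead lost over the magnetic length, well before localization sets in.

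The results hold where Eq. (3) does: for many channels, for $L$ and $L_B$ large compared with the width and the mean free path, and for $p_n$ fixed as the number of channels grows. For the unnormalized intensities at general $L$ and $h$, Eq. (16) reduces the problem to a linear system in three variables, which we have not solved in closed form. We also have no closed form for $\lambda_1$ at intermediate fields.

To conclude, we have extended the joint distribution of wave function amplitudes in the orthogonal–unitary crossover from quantum dots to wires of any length. The single random phase rigidity of a dot becomes a random process along the wire. In the localized regime this process has an elementary stationary distribution at every field, and it sets the range of the long-range correlations.
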